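\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sto}{\ensuremath{\stackrel{s}{\longrightarrow}}}
\newcommand{\Pshom}[1]{\textsc{Planar s-Hom}\ensuremath{(#1)}}
\newcommand{\PHOM}[1]{\textsc{Planar Hom}\ensuremath{(#1)}}
\newcommand{\NAE}{\textsc{Monotone NAE-3SAT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}

\title{A short hardness proof for planar signed graph homomorphisms to cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dross, Foucaud, Mitsou, Ochem and Pierron proved that, for each
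  $k\ge2$, it is NP-complete to decide whether a planar signed graph
  can be switched so that it maps to the unbalanced cycle of
  length~$2k$. Their proof treats $k=2$, odd $k$ and even $k\ge4$ by
  three different routes. We give a single short reduction from
  not-all-equal satisfiability that works for all~$k$. The instance is
  a grid with a few additional edges, and the only gadget is the target
  cycle. The reduction is correct because $-3,-1,1,3$ are distinct
  modulo~$4k$.

  The same grid yields the known planar hardness results for odd
  cycles, squares of cycles and cubic circular cliques, and the
  complexity dichotomy for all signed cycles.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper gives a short proof that mapping a planar signed graph to an
unbalanced even cycle is NP-complete. We first recall the problem and
its existing solution.

\paragraph{Homomorphism problems with planar instances}

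A \emph{homomorphism} between two graphs with coloured edges is a map
on the vertices that sends every edge to an edge of the same colour. We
write $G\to H$ if there is one from $G$ to $H$. Ordinary graphs are the
case of a single colour. Each fixed target $H$ defines a problem.

\medskip\noindent
\PHOM{H}\\
Instance: A planar graph $G$, with edges coloured by the colours of $H$.\\
Question: Is it true that $G\to H$?
\medskip

This problem is NP-complete for $H=K_3$~\cite{GJS76} and, more
generally, for every odd cycle~\cite{MS09}. See~\cite{DFMOP20} for
further history.

\paragraph{Signed graphs and switching}

In a \emph{signed graph}, the edge-colours are \emph{positive} and
\emph{negative}. \emph{Switching} at a vertex reverses the signs of the
edges at that vertex. We write $G\sto H$, and speak of an
\emph{s-homomorphism}, if $G'\to H$ for some $G'$ obtained from $G$ by
switchings.

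\medskip\noindent
\Pshom{H}\\
Instance: A planar signed graph $G$.\\
Question: Is it true that $G\sto H$?
\medskip

A cycle is \emph{balanced} or \emph{unbalanced} according as its number
of negative edges is even or odd. Let $UC_n$ be the cycle on
$0,1,\ldots,n-1$, in this order, whose only negative edge joins $n-1$
to~$0$. Without the planarity restriction, the s-homomorphism problem
is NP-complete for the target $UC_{2k}$~\cite{FN14}, and its complexity
is known for every target~\cite{BFHN17,BS18}. The planar case for
$UC_{2k}$ is the main theorem of~\cite{DFMOP20}.

\begin{theorem}[Dross, Foucaud, Mitsou, Ochem and Pierron~\cite{DFMOP20}]
  \label{thm:main}
  \Pshom{UC_{2k}} is NP-complete for each $k\ge2$.
\end{theorem}

Their proof, the only published one that we know, has three branches.
For odd $k$, it invokes the hardness of \PHOM{C_k}. For even $k\ge4$,
it passes from planar $3$-colouring to the square of a cycle, then to a
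circular clique, and then to $UC_{2k}$. The first of these steps uses a
minimal counterexample and the $3$-colourability of Eulerian
triangulations. For $k=2$, a separate reduction is assembled from five
gadgets (copy, split, crossing, vertex and edge).

\paragraph{Our proof}

We prove Theorem~\ref{thm:main} with no case distinction on~$k$. The
only result that we assume is the NP-completeness of not-all-equal
satisfiability, with no planarity condition on the formula. The idea is
to label a grid so that labels change by $\pm1$ along horizontal edges
and by $\pm2$ along vertical edges. Opposite sides of a cell must then
carry the same increment. Each row and each column of cells therefore
carries one bit, and these bits cross without any crossing gadget. One
additional edge makes a row agree with a column, and one additional
edge tests a clause.

\paragraph{Related ideas}

As in~\cite{DFMOP20}, we use the switching graph~\cite{BG09,BFHN17} and
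the indicator construction~\cite{HN90}. Copies of the target cycle
serve as rigid pieces in~\cite{DFMOP20} as well. Our intermediate
problem is a planar, modular version of embedding a graph with edge
lengths $1$ and $2$ in the line, which Saxe~\cite{S79} proved
NP-complete for general graphs. Transmitting a direction through a
parallelogram is a classical device in the theory of linkages. Laying
out a not-all-equal formula as an array is familiar from the logic
engine~\cite{EW96}, and as far as we recall, the non-planar reduction
of~\cite{FN14} also starts from such formulas.

The closest recent work is the classification of planar orientation
problems by the MIT Hardness Group~\cite{MIT26}. Their ``$2$-in-$4$''
vertices and ``$2k$-equalizers'' are the planar duals of balanced
$4$-faces and unbalanced $2k$-faces, and our vertical edges play the
role of their ``synchronizers''. This suggests another route to
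Theorem~\ref{thm:main}, through their gadget simulations and
crossovers. We use none of these results.

\medskip

Section~\ref{sec:prelim} sets up the notation, Section~\ref{sec:grid}
contains the reduction, and Section~\ref{sec:uc} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:other}, which is not needed
for that proof, treats the other targets considered in~\cite{DFMOP20}.

\section{Preliminaries}\label{sec:prelim}

All our problems clearly belong to NP, so we only discuss hardness.
Given a map $f$ with values in $\Z_m$, we call $f(v)-f(u)$ the
\emph{increment} from $u$ to $v$.

\subsection{The source problem}

The following problem, also known as $2$-colouring of hypergraphs with
edges of size at most~$3$, is NP-complete~\cite{L73,S78}.

\medskip\noindent
\NAE\\
Instance: Variables $x_1,\ldots,x_p$, and $q$ triples of (not
necessarily distinct) variables, called clauses.\\
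Question: Can the variables be given values in $\{\pm1\}$ so that each
clause contains both values?

\subsection{The switching graph of an unbalanced cycle}

Let $\rho(UC_n)$ be the signed graph on $\Z_{2n}$ in which $uv$ is a
positive edge if $v-u=\pm1$, and a negative edge if $v-u=n\pm1$. The
next statement is a special case of a standard fact~\cite{BFHN17}.

\begin{prop}\label{prop:switch}
  For $n\ge3$, a signed graph $G$ satisfies $G\sto UC_n$ if and only if
  $G\to\rho(UC_n)$.
\end{prop}
\begin{proof}
  The vertices $0,\ldots,n-1$ induce $UC_n$ in $\rho(UC_n)$. A
  homomorphism to $\rho(UC_n)$ remains one if we switch at a vertex of
  the source and add $n$ to its image. Starting from $G\to\rho(UC_n)$,
  such moves bring every image into $\{0,\ldots,n-1\}$. Conversely,
  starting from $G'\to UC_n$ with $G'$ a switching of $G$, they turn
  $G'$ back into $G$.
\end{proof}

\subsection{Short edges, long edges and links}

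For $m\ge5$, let $D_m$ be the graph on $\Z_m$ with two edge-colours, in
which $uv$ is a \emph{short} edge if $v-u=\pm1$, and a \emph{long} edge
if $v-u=\pm2$. We use the indicator construction of~\cite{HN90} in the
following form.

\begin{defn}
  Let $H$ be a graph or a signed graph on $\Z_m$. A \emph{$d$-link} for
  $H$ is a plane (signed) graph $L$ with two terminals $u,v$ on a
  common face, such that a map $f:\{u,v\}\to\Z_m$ extends to a
  homomorphism $L\to H$ if and only if $f(v)-f(u)=\pm d$.
\end{defn}

\begin{lemma}\label{lem:link}
  If $H$ has a $1$-link and a $2$-link, then \PHOM{D_m} reduces in
  polynomial time to \PHOM{H}.
\end{lemma}
\begin{proof}
  In an instance $G$, replace each short edge by a copy of the $1$-link
  and each long edge by a copy of the $2$-link, the ends of the edge
  being the terminals. The new graph is planar. A map $V(G)\to\Z_m$
  extends to a homomorphism from the new graph to $H$ exactly when it
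  is a homomorphism $G\to D_m$.
\end{proof}

\section{The grid reduction}\label{sec:grid}

\begin{theorem}\label{thm:grid}
  If $m=5$ or $m\ge7$, then \PHOM{D_m} is NP-complete.
\end{theorem}
\begin{proof}
  Since $m$ divides none of $2$, $4$ and $6$,
  \begin{equation}\label{eq:distinct}
    -3,\ -1,\ 1,\ 3\ \text{ are pairwise distinct modulo } m.
  \end{equation}

  \emph{Construction.} Take an instance of \NAE. Write its clauses one
  after another, obtaining a list $x_{\nu(1)},\ldots,x_{\nu(3q)}$ in
  which clause $\ell$ occupies positions $3\ell-2$, $3\ell-1$ and
  $3\ell$. Start from the grid on the vertices $(i,j)$, with
  $0\le i\le p$ and $0\le j\le 3q$, whose horizontal edges
  $(i,j-1)(i,j)$ are short and whose vertical edges $(i-1,j)(i,j)$ are
  long. Form $G$ by adding the following short edges (see
  Figure~\ref{fig:grid}):
  \begin{itemize}
  \item for each position $j$, the \emph{diagonal} $(i-1,j)(i,j-1)$,
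    where $i=\nu(j)$;
  \item for each clause $\ell$, the \emph{clause edge}
    $(0,3\ell-3)(0,3\ell)$.
  \end{itemize}
  Each cell receives at most one diagonal, and the clause edges can be
  drawn side by side above the grid. Thus $G$ is planar, and it is
  built in polynomial time.

  \medskip
  \emph{The grid edges.} Let $f$ be a homomorphism from the grid to
  $D_m$. In a given cell, let $a$ and $a'$ be the rightward increments
  along the top and bottom sides, and let $2b$ and $2b'$ be the
  downward increments along the left and right sides, where
  $a,a',b,b'\in\{\pm1\}$. The two routes from the top left corner to
  the bottom right corner give
  \[
    a+2b'\equiv a'+2b \pmod m.
  \]
  By~\eqref{eq:distinct}, the four sums $\pm1\pm2$ are distinct
  modulo~$m$, so $a=a'$ and $b=b'$. Hence there are
  $a_1,\ldots,a_{3q},b_1,\ldots,b_p\in\{\pm1\}$ such that
  \begin{equation}\label{eq:form}
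    f(i,j)=f(0,0)+(a_1+\cdots+a_j)+2(b_1+\cdots+b_i).
  \end{equation}
  Conversely, for every choice of these signs, \eqref{eq:form} defines
  a homomorphism from the grid to $D_m$.

  \medskip
  \emph{The additional edges.} Under~\eqref{eq:form}, the increment
  along the diagonal of position $j$ is $2b_{\nu(j)}-a_j$. This is
  $\pm1$ if $a_j=b_{\nu(j)}$, and $\pm3$ otherwise. The increment along
  the edge of clause $\ell$ is $a_{3\ell-2}+a_{3\ell-1}+a_{3\ell}$.
  This is $\pm1$ if the three terms are not all equal, and $\pm3$
  otherwise.

  By~\eqref{eq:distinct}, the map $f$ is therefore a homomorphism
  $G\to D_m$ if and only if $a_j=b_{\nu(j)}$ for all $j$ and the
  assignment $x_i=b_i$ gives both values to every clause. So $G\to D_m$
  if and only if the instance of \NAE\ is satisfiable.
\end{proof}

\begin{figure}[!htpb]
\centering
\begin{tikzpicture}[scale=1.05,
  lab/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.2mm,font=\scriptsize},
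  sh/.style={thick,blue},
  lg/.style={double,double distance=1.3pt}]
  \foreach \row/\rv in {0/0,1/2,2/0,3/2,4/4}{
    \foreach \col/\cv in {0/0,1/1,2/0,3/1,4/0,5/1,6/2}{
      \pgfmathtruncatemacro{\val}{\rv+\cv}
      \node[lab] (v\row\col) at (\col,-\row) {\val};
    }
  }
  \foreach \row in {0,...,4}{
    \foreach \ca/\cb in {0/1,1/2,2/3,3/4,4/5,5/6}{
      \draw[sh] (v\row\ca)--(v\row\cb);
    }
  }
  \foreach \col in {0,...,6}{
    \foreach \ra/\rb in {0/1,1/2,2/3,3/4}{
      \draw[lg] (v\ra\col)--(v\rb\col);
    }
  }
  \draw[sh] (v01)--(v10) (v12)--(v21) (v23)--(v32)
            (v14)--(v23) (v25)--(v34) (v36)--(v45);
  \draw[sh] (v00) to[bend left=40] (v03);
  \draw[sh] (v03) to[bend left=40] (v06);
  \foreach \row in {1,...,4}{\node at (-0.7,0.5-\row) {$x_{\row}$};}

  \begin{scope}[xshift=8cm]
    \node[lab] (s) at (0,-1) {};
    \node[lab] (t) at (0,-3) {};
    \draw[lg] (s)--(t);
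    \node at (0.8,-2) {$\leadsto$};
    \node[lab] (w0) at (2.4,-1) {$0$};
    \node[lab] (w1) at (1.7,-2) {$1$};
    \node[lab] (w2) at (2.4,-3) {$2$};
    \node[lab] (w3) at (3.1,-2) {$3$};
    \draw[sh] (w0)--(w1)--(w2)--(w3);
    \draw[thick,red,dashed] (w3)--(w0);
  \end{scope}
\end{tikzpicture}
\caption{Left: the graph $G$ for the clauses $(x_1,x_2,x_3)$ and
  $(x_2,x_3,x_4)$, labelled by the homomorphism that comes from the
  assignment $(1,-1,1,1)$. Long edges are doubled. Right: the
  replacement of a long edge when the target is $UC_4$. The dashed edge
  is negative.}
\label{fig:grid}
\end{figure}

\section{Unbalanced even cycles}\label{sec:uc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $n=2k$ and $m=2n\ge8$. By Proposition~\ref{prop:switch},
  Lemma~\ref{lem:link} and Theorem~\ref{thm:grid}, it suffices to give
  two links for $\rho(UC_n)$. A positive edge is a $1$-link. We claim
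  that $UC_n$ itself, with terminals $0$ and $2$, is a $2$-link.

  Let $f$ be a homomorphism $UC_n\to\rho(UC_n)$. The $n-1$ increments
  along the positive path $0,1,\ldots,n-1$ are $\pm1$. Because of the
  negative edge, their sum is congruent to $n\pm1$ modulo $2n$, so as
  an integer it has absolute value at least $n-1$. The increments are
  therefore all equal, and $f(2)-f(0)=\pm2$. Conversely, for every
  $c\in\Z_{2n}$, both $i\mapsto c+i$ and $i\mapsto c-i$ are
  homomorphisms $UC_n\to\rho(UC_n)$.
\end{proof}

\section{Other targets}\label{sec:other}

We now recover the results of~\cite{DFMOP20,MS09} on other targets. For
targets homomorphically equivalent to a triangle, the problem is planar
$3$-colouring itself, and we quote its NP-completeness~\cite{GJS76}.

\subsection{Odd cycles and the dichotomy for signed cycles}

\begin{cor}[\cite{MS09}]\label{cor:odd}
  \PHOM{C_n} is NP-complete for each odd $n\ge3$.
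\end{cor}
\begin{proof}
  Let $n\ge5$, and view $C_n$ as the graph on $\Z_n$ with differences
  $\pm1$. An edge is a $1$-link. In a homomorphism $C_n\to C_n$, the
  $n$ increments $\pm1$ sum to an odd multiple of $n$, so they are all
  equal. Hence the homomorphisms are the maps $i\mapsto c\pm i$, and
  $C_n$ with terminals $0$ and $2$ is a $2$-link. Apply
  Lemma~\ref{lem:link} and Theorem~\ref{thm:grid}.
\end{proof}

\begin{cor}[\cite{DFMOP20}]
  Let $H$ be a signed cycle of length $n\ge3$. Then \Pshom{H} is
  solvable in polynomial time if $n$ is even and $H$ is balanced, and
  is NP-complete otherwise.
\end{cor}
\begin{proof}
  Switching $H$ does not change the problem, and up to switching, $H$
  is determined by its length and its balance. If $n$ is odd, we may
  thus assume that all edges of $H$ have the same sign. A graph, with
  this sign on every edge, has an s-homomorphism to $H$ exactly when it
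  maps to $C_n$, so Corollary~\ref{cor:odd} applies. If $n$ is even and
  $H$ is unbalanced, Theorem~\ref{thm:main} applies.

  In the remaining case, we may assume that $H$ is all-positive. Then
  $G\sto H$ if and only if $G$ is bipartite and can be switched to be
  all-positive. To test the latter, switch so that a spanning tree of
  each component is positive and inspect the other edges.
\end{proof}

\subsection{Squares of cycles and cubic circular cliques}

The square $C_t^2$ is the graph on $\Z_t$ with differences $\pm1$ and
$\pm2$. The circular clique $K_{4t/(2t-1)}$ is the graph on $\Z_{4t}$
with differences $2t-1$, $2t$ and $2t+1$.

\begin{cor}[\cite{DFMOP20}]\label{cor:square}
  \PHOM{C_t^2} is NP-complete for each $t\ge6$.
\end{cor}
\begin{proof}
  If $3\mid t$, then $C_t^2$ contains a triangle and maps to one by
  reduction modulo~$3$. So assume $3\nmid t$, whence $t\ge7$. Let $W$
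  be the cycle $w_0w_1\cdots w_t$, where $w_t=w_0$, with the chords
  $w_{i-1}w_{i+1}$ for $1\le i\le t-1$. (This graph is used
  in~\cite{DFMOP20} for odd $t$.) It is planar: draw the chords inside
  the cycle for odd $i$ and outside for even $i$.

  Given a homomorphism $f:W\to C_t^2$, let $d_i\in\{\pm1,\pm2\}$ be the
  increment from $w_{i-1}$ to $w_i$. The chords give
  $d_i+d_{i+1}\in\{\pm1,\pm2\}$ modulo $t$, and hence also in $\Z$, as
  $t\ge7$. None of $d_i$, $d_{i+1}$ and $d_i+d_{i+1}$ is divisible
  by~$3$, so $d_i\equiv d_{i+1}\pmod 3$. Replacing $f$ by $-f$ if
  needed, we have $d_i\in\{1,-2\}$ for all $i$. If $r$ of the
  increments equal $-2$, then $t$ divides their total $t-3r$, so
  $t\mid r$. Since $d_1+d_2\ne-4$, we get $r=0$.

  The homomorphisms $W\to C_t^2$ are thus exactly the maps
  $w_i\mapsto c\pm i$. So $W$ is a $1$-link with the adjacent terminals
  $w_0,w_1$, and a $2$-link with the adjacent terminals $w_0,w_2$.
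  Apply Lemma~\ref{lem:link} and Theorem~\ref{thm:grid}.
\end{proof}

The last deduction is the one made in~\cite{DFMOP20}, which we include
for completeness.

\begin{cor}[\cite{DFMOP20}]
  \PHOM{K_{4t/(2t-1)}} is NP-complete for each $t\ge2$.
\end{cor}
\begin{proof}
  A walk in $K_{4t/(2t-1)}$ with increments
  $2t+e_1,\ldots,2t+e_{2t+1}$, where $e_i\in\{-1,0,1\}$, is closed if
  and only if $\sum e_i=\pm2t$. This means that one $e_i$ is zero and
  the others are all $1$ or all $-1$. The possible increments between
  two vertices at distance~$2$ on a $(2t+1)$-cycle are therefore
  exactly $\pm1$ and $\pm2$. Replacing every edge by such a cycle,
  attached at these two vertices, gives a reduction from
  \PHOM{C_{4t}^2}, and Corollary~\ref{cor:square} applies.
\end{proof}

\section{Concluding remarks}

Dross et al.\ also study inputs of large girth or small maximum degree.
Their reductions for these classes start from \Pshom{UC_{2k}} and do
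not depend on how its hardness is proved, so we have not revisited
them.

They further ask whether \PHOM{K_{p/q}} is NP-complete for every
circular clique with $2<p/q<4$. For a non-integral fraction in lowest
terms in this range, we have $p=5$ or $p\ge7$. By
Theorem~\ref{thm:grid}, it would thus suffice to find a $1$-link and a
$2$-link for some labelling of $K_{p/q}$ by $\Z_p$. We leave open
whether such links always exist.

\end{document}
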